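\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\W{\mathcal W}
\newcommand\RR{\mathcal R}
\newcommand\CC{\mathcal C}
\newcommand\nn{\mathbf n}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Wiggle Archipelago}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

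\begin{abstract}
Calegari showed by computer that the space of {\em wiggles} has an island. We show that it has infinitely many, and that the sum of their diameters diverges. We also prove his conjecture that islands accumulate at every frontier point, along asymptotically all of the frontier near the parameters $0$ and $1$. No computer is used.
\end{abstract}

\maketitle

\section{Wiggles and islands}

For $z$ in the disk $|z-1/2|<1/2$, consider the contractions
$$f: x \to z-zx, \qquad g: x \to 1+(z-1)x.$$
Their attractor $\gamma$ is the image of the unique continuous map $w_z:[0,1]\to\C$ with $w_z(t)=f(w_z(1-2t))$ for $t\le 1/2$ and $w_z(t)=g(w_z(2-2t))$ for $t\ge 1/2$. Following Calegari \cite{Calegari}, call $w_z$ a {\em wiggle} if it is injective. The parameters of wiggles form an open set $\W$, and the rest of the disk is denoted $\RR$. The component of $\W$ containing $(0,1)$ is the {\em mainland}, and the other components are {\em islands}. A {\em frontier point} is a point of $\RR$ in the closure of $\W$.

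The main theorem of \cite{Calegari} is that there is at least one island. We prove:

\begin{theorem}[Wiggle Archipelago]\label{thm:count}
$\W$ has infinitely many components. In fact there is $d>1$ so that, for all small $r>0$, at least $r^{-d}$ islands contain a disk of radius $r$. In particular the sum of the diameters of the islands is infinite.
\end{theorem}

Calegari conjectured that islands with diameters tending to zero accumulate at every frontier point. We study this near $z=0$, in the coordinate
$$\omega := \frac{-\pi i}{\log(1-z)}.$$
Since $\W$ is invariant under $z\to 1-z$, everything we say has a counterpart near $z=1$. In this coordinate the frontier approaches a periodic chain of circular arcs.

\begin{proposition}[Scalloped Coast]\label{prop:coast}
Let $\delta>0$, and let $z$ be a sufficiently small point of the disk. If $\dist(\omega,2\Z+1)\le 2-\delta$ then $z\in\RR$, and if $\dist(\omega,2\Z+1)\ge 2+\delta$ then $z\in\W$.
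\end{proposition}

The conjecture holds along this chain, away from a discrete set of positions.

\begin{theorem}[Islands Along the Coast]\label{thm:coast}
For every $\delta>0$ there is $\epsilon_0>0$ so that every frontier point $z$ with $|z|<\epsilon_0$ and $\dist(\re\omega,\frac12\Z)\ge\delta$ is a limit of islands whose diameters tend to zero.
\end{theorem}

By Proposition~\ref{prop:coast}, every vertical line far enough out in the $\omega$ plane meets $\RR$, and the highest point at which it does so is in the closure of the mainland. So Theorem~\ref{thm:coast} proves the conjecture on a nonempty open part of the frontier, which includes stretches of the coast of the mainland. Measured by $\re\omega$, the proportion it omits tends to zero as $z\to0$.

\begin{remark}
The full conjecture remains open. We say nothing about the omitted positions, or about frontier points far from $0$ and $1$, such as the apparent spiral of islands near $0.340922+0.43481i$ described in \cite{Calegari}. We do not compute $d$ or $\epsilon_0$.
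\end{remark}

\subsection{Holes in parameter spaces}

The curves $w_z$ are two map {\em zippers} in the sense of Aseev, Tetenov and Kravchenko \cite{ATK}. The set $\W$ was also studied in unpublished work of Astala, Rohde and Schramm, described in \cite{Calegari}. Calegari's island is certified by a floating point computation which covers a loop by $1046$ disks in $\RR$. Our arguments are independent of that computation.

The closest precedents for Theorem~\ref{thm:count} concern the Barnsley--Harrington connectedness locus for the pairs $x\to\lambda x\pm1$. Bandt \cite{Bandt} proved that it has a hole. Calegari, Koch and Walker \cite{CKW} proved that it has infinitely many, and Espigule \cite{Espigule} extended this to any number of equally spaced collinear translations. The last two proofs start from a finite certificate and renormalize it, to obtain holes converging to one algebraic point.

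We take from this subject the idea that parameter space looks locally like a set of differences of points of the attractor; see \cite{Bandt}, Solomyak \cite{Solomyak} and \cite[\S~9]{CKW}. Our holes have a different source. For small $z$ near the frontier, $\gamma$ is a tightly wound spiral. The relevant difference sets are nearly round disks, fringed by chains of smaller disks, which are fringed in turn (\S~\ref{sec:spirals}). We find two chains that cross, and use equidistribution to sharpen the crossing from one scale to the next, until two chains face each other and enclose a hole (\S~\ref{sec:hole}). Then we show that an unobstructed copy of this picture occurs arbitrarily near each of the frontier points in question (\S~\ref{sec:window}).

\section{Spirals and scallops}\label{sec:spirals}

Complex conjugation preserves $\W$ and takes $\omega$ to $-\bar\omega$, so we assume $\im z\ge0$. We let $z\to0$ along a sequence in the disk, and write $\epsilon:=|z|$. Assertions are made for all sufficiently late terms. The symbols $O$, $o$, $\asymp$ refer to this limit, and are uniform in all variables not declared to be fixed.

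Put $b:=1-z=e^{-\eta}$, so that $\omega=\pi i/\eta$. Write $G:=-b$ and $b^s:=e^{-\eta s}$, and note that $b^\omega=-1$. Since $\re(1/z)>1$ and $1/\eta=1/z-1/2+O(\epsilon)$, we have
\begin{equation}\label{eq:height}
\im\omega\ge\pi/2-o(1).
\end{equation}
If $\im\omega=O(1)$ then $\eta=i\epsilon+O(\epsilon^2)$ and $\re\eta\asymp\epsilon^2$.

From now on we use the coordinate $(1-(1+b)x)/(1-zb)$ in the plane of $\gamma$. In this coordinate $f(x)=1-zx$ and $g(x)=Gx$. Thus $\gamma$ lies in the disk $|x|\le1/(1-\epsilon)$, and for $j\in\Z$,
$$G^j\gamma=\{0\}\cup\bigcup_{k\ge j}P_k,\qquad\text{where } P_k:=G^k(1-z\gamma).$$
Both $P_0=f\gamma$ and $P_2=ggf\gamma$ contain $w_z(1/2)$, so $P_k$ meets $P_{k+2}$ for all $k$.

\subsection{The coast near $0$}

\begin{lemma}[Filled Disks]\label{lem:disk}
If $\im\omega=O(1)$ and $j,l=O(1/\epsilon)$, then $G^j\gamma-G^l\gamma$ contains the disk $|t|\le2-o(1)$ and is contained in the disk $|t|\le2+O(\epsilon)$.
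\end{lemma}
\begin{proof}
The second statement is clear. The union of $P_j,P_{j+2},\dots$ contains a path which follows the unit circle twice around with error $O(\epsilon)$, and likewise for $l$. Fix a small $\delta>0$. If $\delta\le|t|\le2-\delta$, the unit circles about $0$ and $t$ cross at a definite angle, so $G^j\gamma$ meets $t+G^l\gamma$. Hence the difference set contains this annulus. It is closed and is mapped into itself by $G$, so it contains the disk $|t|\le\delta$ too.
\end{proof}

\begin{lemma}[Contacts]\label{lem:contacts}
We have $z\in\RR$ if and only if one of the following holds:
\begin{enumerate}
\item $B:=(G^k-1)/z$ lies in $G^k\gamma-\gamma$, for some $k\ge1$ with $k\ne2$;
\item $B:=(G^j-G^l-1-b)/z$ lies in $G^j\gamma-G^l\gamma$, for some $j\ge0$ and $l\ge2$ with $(j,l)\ne(0,3)$.
\end{enumerate}
Whenever one of these holds, $B=\omega-k+is+o(1)$ for some odd $k$ and some $s\ge0$. Moreover the two exponents of $G$ in the difference set are, in some order, $\omega+O(\epsilon^{-1/2})$ and $O(\epsilon^{-1/2})$.
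\end{lemma}
\begin{proof}
Condition (1) says that $P_0$ meets $P_k$, and (2) says that $fP_j$ meets $ggfP_{l-2}$. The addresses of $1/2$ are $f(fg)^\infty$ and $g(gf)^\infty$, so in each case these sets are images under $w_z$ of disjoint intervals, and $z\in\RR$.

Conversely, it is shown in \cite[\S~2.1]{Calegari}, using the identity $ffgf^{-1}=ggfg^{-1}$, that if $z\in\RR$ then $f\gamma\cap g\gamma$ has a point outside $ffg\gamma\cap ggf\gamma$. As $0\notin P_0$, either (1) holds or this point is $f(x)=ggf(y)$ with $x,y\in\gamma$ and $x\notin fg\gamma$. Then $x-G^2y=1+b$, so $x,y\ne0$. Thus $x\in P_j$ and $G^2y\in P_l$ for some $j\ge0$, $l\ge2$. If $(j,l)=(0,3)$ then $x\in ff\gamma$, which gives $(b^3-b)/z\in P_0-G^3\gamma$. This is impossible, because $(b^3-b)/z\to-2$ while $P_0$ shrinks to the point $1$. So (2) holds.

In both cases $|B|\le2+o(1)$. In case (1), taking logarithms gives $G^k=b^{k-p\omega}$ and $B=p\omega-k+o(1)$, where $p\ge0$ and $p\equiv k$ mod $2$. If $p=0$ then $k\ge4$, which is impossible, and $p\ge2$ is impossible by \eqref{eq:height}. So $p=1$.

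In case (2), $G^j$ and $-G^l$ lie in the unit disk and have sum $2+O(\epsilon)$. So they equal $e^{-A}$ and $e^{-A'}$, where $A,A'=O(\sqrt\epsilon)$, and where $\re A$, $\re A'$ and $A+A'$ are $O(\epsilon)$. Here $A=\eta(j-p\omega)$ and $A'=\eta(l-q\omega)$ with $p,q\ge0$, $p\equiv j$ and $q\equiv l+1$. Put $k:=j+l-1$ and $s:=(\im A)^2/\epsilon$. Expanding to second order,
$$B=(p+q)\omega-k-s\epsilon/z+o(1).$$
If $p=q=0$ then $j,l$ are bounded, $s=o(1)$ and $k\ge4$, which is impossible. Otherwise $A+A'=O(\epsilon)$ forces $\im\omega=O(1)$, so $-\epsilon/z\to i$. Then \eqref{eq:height} gives $p+q=1$, and $k$ is odd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coast}]
If $z\in\RR$ then $|\omega-k|\le|B|+o(1)\le2+o(1)$ for some odd $k$. Conversely, if $k$ is odd and $|\omega-k|\le2-\delta$, then $(G^k-1)/z=\omega-k+o(1)$, and (1) holds by Lemma~\ref{lem:disk}.
\end{proof}

\subsection{Tiles}

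For the rest of the paper we assume that $\dist(\omega,2\Z+1)\to2$, and that integers $m$ have been chosen with
$$2m-\omega\to\tau=\tau_1-i\tau_2,\qquad|\tau_1|\le1.$$
Every sequence of frontier points tending to $0$ has such a subsequence. Moving each $\omega$ by at most $\epsilon$ gives another such sequence, so our estimates are uniform under these moves. Put $\theta_*:=\arg(i\tau)$. Since $(1-|\tau_1|)^2+\tau_2^2=4$,
\begin{equation}\label{eq:tau}
\sqrt3\le\tau_2\le2,\qquad|\tau|^2=3+2|\tau_1|,\qquad|\sin\theta_*|=|\tau_1|/|\tau|\le1/\sqrt5.
\end{equation}
In particular $|\theta_*|<\pi/6$.

A {\em tile} is a set $K_n:=b^n\gamma-b^{-n}\gamma$, where $n\in\Z$ and $|n-m|\le\epsilon^{-2/3}$. We look at tiles in the sector $\Sigma:=\{t: |t|\ge1.9,\ |\arg t|\le\pi/4\}$.

\begin{lemma}\label{lem:agree}
If $j-m$ and $l+m$ are $O(\epsilon^{-2/3})$, and $K_n$ is a tile, then $(-1)^n(G^j\gamma-G^l\gamma)$ agrees with $K_n$ in $\Sigma$.
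\end{lemma}
\begin{proof}
The sets are equal when $(j,l)=(n,-n)$. Changing $j$ or $l$ by $1$ adds or removes only points within $1+o(1)$ of $\pm i$, and these are not in $\Sigma$.
\end{proof}

Put $\lambda:=-iz=\epsilon+O(\epsilon^2)$, and define
$$e_\sigma:=b^{\sigma-\omega/2},\qquad r_n:=2\cosh\bigl(\eta(n-\omega/2)\bigr),\qquad\phi_{\sigma,n}(t):=e_\sigma(r_n+\lambda t).$$
Let $K_n,K_{n'}$ be tiles, and let $\sigma$ be an integer with $|\sigma-m|\le|\omega|/3$ and $\sigma+n+n'$ odd. Then $j=\sigma+n'-n$ and $l=\sigma-n'+n$ are odd and positive, and
\begin{equation}\label{eq:child}
b^nP_j-b^{-n}P_l=b^\sigma(b^{-n'}-b^{n'}+zK_{n'})=\phi_{\sigma,n'}K_{n'}.
\end{equation}
We call this subset of $K_n$ a {\em child}. To see the children we magnify, using the coordinate $\xi=\xi(t)$ given by
$$\xi:=\omega/2-\eta^{-1}\log(t/2),\qquad\text{so that } t=2b^{\xi-\omega/2}.$$
Let $\CC$ be the union of the closed lower half plane and the closed unit disks about the integers.

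\begin{lemma}[Scallops]\label{lem:scallop}
Let $K_n$ be a tile, let $t\in\Sigma$ and let $\xi=\xi(t)$.
\begin{enumerate}
\item Fix $\delta>0$. If the disk of radius $\delta$ about $\xi$ lies in $\CC$, then $t\in K_n$.
\item If $t\in K_n$ and $\im\xi\ge1/2$, then $t$ lies in a child of $K_n$. For any child $\phi_{\sigma,n'}K_{n'}$ containing $t$, we have $|\xi-\sigma|\le1+o(1)$ and
\begin{equation}\label{eq:u}
\phi_{\sigma,n'}^{-1}(t)=-2i(\xi-\sigma)+\epsilon(n'-m)^2+o(1).
\end{equation}
\end{enumerate}
In particular, if $t\in K_n$ then $\xi$ is within $o(1)$ of $\CC$.
\end{lemma}
\begin{proof}
We begin with (2). Here $|t|=2+O(\epsilon)$, so $t\in b^nP_j-b^{-n}P_l$ for some $j,l\ge0$. This piece is $x+y-z(x\gamma+y\gamma)$, where $x=b^nG^j$ and $y=-b^{-n}G^l$. The numbers $x,y$ have modulus at most $1+O(\epsilon)$ and sum $t+O(\epsilon)$. So they have modulus $1+O(\epsilon)$, whence $j,l=O(1/\epsilon)$, and argument $\arg t+O(\sqrt\epsilon)$. Using principal logarithms write
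$$x=b^{n+j-p\omega},\qquad y=b^{l-n-q\omega},\qquad p\equiv j,\quad q\equiv l+1.$$
Since $|\arg t|\le\pi/4$ and $n/\omega\to1/2$, we have $p\ge1$ and $q\ge0$. Let $\sigma=(j+l)/2$, and let $\mu$ be half the difference of the two exponents. Then $\mu=O(\epsilon^{-1/2})$ and $\im\mu=O(1)$. From $x+y=2b^{\sigma-(p+q)\omega/2}\cosh(\eta\mu)$ we get
\begin{equation}\label{eq:center}
\xi(x+y)=\sigma-(p+q-1)\omega/2-i\epsilon(\re\mu)^2/2+o(1).
\end{equation}
By Lemma~\ref{lem:disk}, in the $\xi$ coordinate the piece lies between two disks of radius $1\pm o(1)$ about this point. If $p+q\ge2$ then $\im\xi\le1-\tau_2/2+o(1)<1/2$. So $(p,q)=(1,0)$, and the piece is a child by \eqref{eq:child}.

For any child containing $t$ we have $|r_{n'}|=2+O(\epsilon)$. Hence $n'-m=O(\epsilon^{-1/2})$ and $r_{n'}=2-\epsilon^2(n'-m)^2+o(\epsilon)$. Since $t/e_\sigma=2b^{\xi-\sigma}$, this gives \eqref{eq:u}. The first term in \eqref{eq:u} has positive real part, and the total has modulus at most $2+o(1)$. So $|\xi-\sigma|\le1+o(1)$.

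For (1), use the pieces with $p=1$, $q\in\{0,1\}$ and $\mu=O(1)$. There is one for each $\sigma\in\Z+q/2$, throughout the range $|\arg(x+y)|\le\pi/3$. By \eqref{eq:center} they contain two rows of disks of radius $1-o(1)$ with unit spacing. The first row is centered at the integers, and the second at height $-\im\omega/2$. This proves (1) when $\im\xi\ge-\im\omega/2-0.8$, and shows that the rows cover a horizontal strip of width greater than $\im\omega$.

Let $k$ be an odd integer nearest to $\re\omega$. Multiplication by $G^k$ maps $K_n$ into itself and translates $\xi$ by $k-\omega$. Applying it $o(1/\epsilon)$ times changes arguments by $o(1)$, so the images of the strip cover the remaining $t$ with $|t|\ge2-o(1)$. Lemma~\ref{lem:disk} covers the rest.
\end{proof}

\subsection{Beads}

The children of a tile with a given value of $\sigma$ form a {\em bead}. They are the sets $\phi_{\sigma,m+p}K_{m+p}$ with $p$ of one parity, and we call the bead {\em even} or {\em odd} according to the parity of $p$. Even and odd beads alternate. For a point $t$, put $u_p:=\phi_{\sigma,m+p}^{-1}(t)$. Then
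\begin{equation}\label{eq:siblings}
u_p-u_0=(r_m-r_{m+p})/\lambda=\epsilon(p^2+p\tau)(1+o(1)).
\end{equation}
Suppose $u_0=2e^{i\theta}+o(1)$ with $|\theta|\le\pi/6$. If $|p|\to\infty$, it follows that $\im(\xi(u_p)-\xi(u_0))\to+\infty$. If $p$ is bounded, it follows that
\begin{equation}\label{eq:Delta}
\xi(u_p)=\xi(u_0)+\Delta_p+o(1),\qquad\Delta_p:=\tfrac i2e^{-i\theta}(p^2+p\tau).
\end{equation}
Note that
\begin{equation}\label{eq:ImDelta}
\im\Delta_p=\tfrac12(p^2+p\chi)\cos\theta,\qquad\chi:=\tau_1-\tau_2\tan\theta.
\end{equation}

Say that $p$ {\em hides} $p'$ at $\theta$ if $\CC-\Delta_{p'}$ lies in the interior of $\CC-\Delta_p$. The curve $\partial\CC$ is the graph of a function with period $1$, oscillation $1-\sqrt3/2<1/7$ and Lipschitz constant $1/\sqrt3$. So $p$ hides $p'$ whenever $\Delta=\Delta_{p'}-\Delta_p$ satisfies
\begin{equation}\label{eq:hide}
\im\Delta>\min\bigl(1/7,\ \dist(\re\Delta,\Z)/\sqrt3\bigr).
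\end{equation}

\begin{lemma}[Hiding]\label{lem:hide}
Fix a compact interval $I\subset(-\pi/6,\pi/6)$ and a finite set $\Pi$ of integers of one parity. Suppose that at each $\theta\in I$, every other integer of this parity is hidden by an element of $\Pi$. Then the arc $2e^{iI}$ has a fixed neighborhood $\mathcal N$ with the following property. For any bead of this parity in a tile $K_n$ with $|\arg e_\sigma|\le\pi/5$, and any $t$ with $u_0\in\mathcal N$, we have $t\in K_n$ if and only if $u_p\in K_{m+p}$ for some $p\in\Pi$.
\end{lemma}
\begin{proof}
Otherwise, along a subsequence, there are points $t\in K_n$ with $u_0\to2e^{i\theta}$ for some $\theta\in I$, and with $u_p\notin K_{m+p}$ for all $p\in\Pi$. Then $\xi(t)-\sigma\to ie^{i\theta}$, which has distance greater than $1$ from every nonzero integer. By Lemma~\ref{lem:scallop}(2), $u_{p'}\in K_{m+p'}$ for some $p'\notin\Pi$ of the given parity, so $\xi(u_{p'})$ is within $o(1)$ of $\CC$. We may assume that $p'$ is constant or $|p'|\to\infty$. In either case $\xi(u_p)$ is a definite distance inside $\CC$ for some $p\in\Pi$, contrary to Lemma~\ref{lem:scallop}(1).
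\end{proof}

After shrinking $\mathcal N$, we may replace the hypothesis $u_0\in\mathcal N$ by $u_p\in\mathcal N$ for any $p\in\Pi$.

\begin{example}\label{ex:hide}
The lemma applies with $\Pi=\{0\}$ and $I=[-1/4,1/4]$. Indeed $|\chi|<1.52$ there, so $\im\Delta_p\ge(2-|\chi|)\cos\theta>1/7$ for even $p\ne0$. It also applies with $\Pi=\{1,-1\}$ and any $I$. Indeed $|\chi|<2.2$, so for odd $p$ with $|p|\ge3$ we have $\im(\Delta_p-\Delta_{p/|p|})\ge(4-|\chi|)\cos\theta>1$.
\end{example}

\section{Making a hole}\label{sec:hole}

\begin{proposition}[Hole]\label{prop:hole}
Suppose $|\tau_1|\ne1/2$. There are a rectangle $R$ within $O(\epsilon)$ of the point $2$, and a disk $D_*$ inside $R$, so that $\partial R\subset K_m$ and $D_*\cap K_m=\emptyset$ for all parameters sufficiently close to $z$.
\end{proposition}

The proof passes through a bounded number of scales. At each scale we need a long family of crossings to choose from, and the choice must leave a long family at the next scale. The following lemma makes this possible.

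\subsection{Choosing phases}

\begin{lemma}[Selection]\label{lem:select}
Fix an integer $d\ge2$ and an affine map $\ell:\R\to\R^2$. Let $M\to\infty$ and put $N:=M^{1/(d-1/2)}$. Let $\Theta_M$ be holomorphic maps from a fixed disk about $0$ to $\C^2$, real on the real axis, which converge uniformly to $\Theta$. Suppose no nontrivial real linear combination of the components of $\Theta$ is a polynomial.

Then for every large fixed integer $d'$, writing $N':=M^{1/(d'-1/2)}$, there are integers $p_0=o(N)$ and pairs $k(p)$ of polynomials with integer coefficients so that
$$M\Theta_M\bigl((p_0+p)/N\bigr)-k(p)=\ell(p/N')+o(1)$$
uniformly for complex $|p|\le N'$.
\end{lemma}
\begin{proof}
We use two standard estimates. The first is van der Corput's \cite[Theorem~5.13]{Titchmarsh}: if $n\ge2$ is fixed, and $\varphi$ is real with $|\varphi^{(n)}|\asymp\Lambda$ on an interval of length $\asymp N$, then the sum over the integers of this interval satisfies
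$$\sum e^{2\pi i\varphi(p)}=O\bigl(N\Lambda^{1/(2^n-2)}+N^{1-2^{2-n}}\Lambda^{-1/(2^n-2)}\bigr).$$
The second follows from the Erd\H{o}s--Tur\'an--Koksma inequality \cite[Theorem~1.21]{DT}. If every character with frequency $0<|h|_\infty\le H$ has average at most $E$ in modulus on a finite sequence in $\R^s/\Z^s$, then the discrepancy of the sequence with respect to boxes is $O(1/H+E\log^sH)$.

The components of $\Theta^{(d+1)}$ are linearly independent analytic functions, so their Wronskian is not identically zero. Hence there are real intervals $J$, arbitrarily near $0$, with the following property. For each unit vector $h\in\R^2$, one of $|h\cdot\Theta^{(d+1)}|$ and $|h\cdot\Theta^{(d+2)}|$ is bounded below on all of $J$, uniformly in $h$. Fix such a $J$.

Let $c_j(p)\in\R^2$ be the $j$th Taylor coefficient of $M\Theta_M(\cdot/N)$ at $p$. Consider the points $(c_0(p),\dots,c_{d-1}(p))$ in $\R^{2d}/\Z^{2d}$, for integers $p\in NJ$. Let $\varphi=\sum_{j<d}h_j\cdot c_j$, where the $h_j\in\Z^2$ have entries at most $N^{1/2}$ in modulus and are not all zero. Let $j$ be least with $h_j\ne0$. For $q=d+1$ or $d+2$,
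$$\varphi^{(q-j)}(p)=MN^{-q}\bigl(h_j\cdot\Theta_M^{(q)}(p/N)/j!+O(N^{-1/2})\bigr).$$
So van der Corput's estimate applies with $n=q-j\le d+2$. Either $n\ge2$ and $\Lambda=|h_j|N^{-3/2}$, or $n\ge3$ and $\Lambda=|h_j|N^{-5/2}$. In both cases the sum is $O(N^{1-c})$ with $c=2^{-d-3}$. Our points therefore have discrepancy $O(N^{-c/2})$.

Take $d'$ so large that $(N')^{2d^2}\le N^{c/4}$. Then every cube of side $(N')^{-d}$ contains one of the points. So there is $p_0\in NJ$ for which the $c_j(p_0)$, $j<d$, agree modulo $\Z^2$ with the coefficients of the polynomial $\ell(p/N')$, up to $O((N')^{-d})$. This defines $k(p)$. For $|p|\le N'$ these errors contribute $O(1/N')$, and the Taylor remainder is $O(N^{-1/2}(N')^d)=o(1)$. Finally $d'$ does not depend on $J$, so by moving $J$ slowly towards $0$ we get $p_0=o(N)$.
\end{proof}

\subsection{Two towers}

Assume $|\tau_1|\ne1/2$, so that $|\tau|\ne2$ by \eqref{eq:tau}. Choose an odd bead $\sigma_0$ of $K_m$ with $e_{\sigma_0}=1+O(\epsilon)$, and work in its coordinate $u_1$. By \eqref{eq:siblings}, the children with $p=\pm1$ are $K_{m+1}$ and $K_{m-1}+v$, where $v=2\epsilon\tau+o(\epsilon)$. We descend into each of them through even beads.

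A {\em pair of towers} of height $l$ is given by the maps
$$A_+^0(t)=t,\qquad A_-^0(t)=t+v,\qquad A_\pm^j=A_\pm^{j-1}\circ\phi_{\sigma_\pm^j,m}\quad(1\le j\le l),$$
where $\sigma_\pm^1$ are even and the other $\sigma_\pm^j$ are odd. The linear part of $A_\pm^j$ is $\lambda^j\alpha_\pm^j$, where $\alpha_\pm^j=e_{\sigma_\pm^1}\cdots e_{\sigma_\pm^j}$. Choose integers $s_j=j\omega/2+O(1)$ with $s_j\equiv j-1$ mod $2$, and write $\sigma_\pm^1+\dots+\sigma_\pm^j=s_j-2k_\pm^j$. Then a pair of towers is the same as a list of integers $k_\pm^j$, and
$$\alpha_\pm^j=a_je^{2\eta k_\pm^j},\qquad a_j:=b^{s_j-j\omega/2}=1+O(\epsilon).$$
The relative position $V^j:=(A_-^j(0)-A_+^j(0))/\lambda^j$ satisfies
\begin{equation}\label{eq:V}
V^0=v,\qquad V^{j+1}=\bigl(V^j-r_m(\alpha_+^{j+1}-\alpha_-^{j+1})\bigr)/\lambda.
\end{equation}

We want the towers to turn towards each other. Put $\psi_1:=0$ and $\psi_2:=\arcsin(1-|\tau|/2)$, so that $0<|\psi_2|<1/5$. Fix $\psi_3,\dots,\psi_L$ with the sign of $\psi_2$, increasing in modulus by steps of at most $1/5$, and with $|\psi_L|=\pi/2-1/100$. Put
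$$T_l:=4ie^{i\theta_*}\sin\psi_{l+1}\quad(l<L),\qquad T_L:=3.8\,e^{i(\theta_*+\psi_L)},$$
$$F_1(x):=2ie^{i\theta_*}(2e^{ix}-|\tau|),\qquad F_l(x):=T_l(1+ix)\quad(2\le l\le L).$$
Thus $F_l(0)=T_l$ for all $l$. Let $M:=1/(2\epsilon)$, so that $2\eta M\to i$.

\begin{lemma}[Towers]\label{lem:towers}
For $1\le l\le L$ there are a fixed integer $d\ge2$, a fixed $\rho>0$, and pairs of towers of height $l$ indexed by the integers $|p|<\rho N$, where $N=M^{1/(d-1/2)}$, so that
\begin{enumerate}
\item $k_\pm^j/M\to\theta_*\pm\psi_j$ for all $j\le l$, whenever $p=o(N)$; and
\item $V^l=\Phi_M(p/N)$, where the $\Phi_M$ are holomorphic on $|x|<\rho$ and converge uniformly to $F_l$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $l=1$ take $d=2$, $k_-^1=\lfloor M\theta_*\rfloor+\lfloor M^{1/3}\rfloor p$ and $k_+^1=k_-^1-1$. By \eqref{eq:V}, $V^1=2\tau+4i\alpha_-^1+o(1)$, also for complex $p=O(N)$. This gives $F_1$.

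Suppose the lemma holds for some $l<L$. For real $x$, consider the equation
\begin{equation}\label{eq:cross}
r_ma_{l+1}\bigl(e^{2\eta M\Theta_+}-e^{2\eta M\Theta_-}\bigr)=\Phi_M(x)
\end{equation}
in real unknowns $\Theta_\pm$. Together with its conjugate it extends to a holomorphic system in $(x,\Theta_+,\Theta_-)$. The limiting equation is $2(e^{i\Theta_+}-e^{i\Theta_-})=F_l(x)$. At $x=0$ this has the solution $\Theta_\pm=\theta_*\pm\psi_{l+1}$, which is nondegenerate because $\sin2\psi_{l+1}\ne0$. By the implicit function theorem, \eqref{eq:cross} has solutions $\Theta_M(x)$ which are holomorphic on a fixed disk about $0$ and real on the real axis. They converge to a solution $\Theta$ of the limiting equation.

For real $x$ we have
$$\tfrac12(\Theta_++\Theta_-)=\arg F_l+\text{const},\qquad\tfrac12(\Theta_+-\Theta_-)=\pm\arcsin(|F_l|/4).$$
The first function is analytic on all of $\R$ and is not a polynomial. For $l\ge2$ it is $\arctan x$ plus a constant, and for $l=1$ its derivative is periodic and nonconstant, because $|\tau|\ne2$. The second function has a square root singularity at the first $x>0$ where $|F_l|=4$. So $\Theta$ satisfies the hypothesis of Lemma~\ref{lem:select}.

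As $e^{i\Theta_\pm(0)}$ form a real basis of $\C$, there is a real affine map $\ell=(\ell_+,\ell_-)$ with
$$4i\bigl(e^{i\Theta_+(0)}\ell_+-e^{i\Theta_-(0)}\ell_-\bigr)=F_{l+1}.$$
Apply Lemma~\ref{lem:select} with this $\ell$. For $|p|<N'$, extend the old pair of index $p_0+p$ by $(k_+^{l+1},k_-^{l+1}):=k(p)$. Then (1) holds, since $p_0+p=o(N)$. By \eqref{eq:V} and \eqref{eq:cross},
$$V^{l+1}=\frac{r_ma_{l+1}}\lambda\sum_\pm\pm\Bigl(e^{2\eta M\Theta_{M,\pm}((p_0+p)/N)}-e^{2\eta k_\pm(p)}\Bigr).$$
This is holomorphic in $p$ for $|p|<N'$, and it equals $F_{l+1}(p/N')+o(1)$ because $2\eta r_m/\lambda\to4i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hole}]
Take the pair of height $L$ and index $0$. By (1), each $\sigma_\pm^j$ is within $|\omega|/6$ of $m$, so each step passes to a child. Let $R_0$ be the rectangle with corners $0$, $2i$, $3.8$ and $3.8+2i$, and put $R:=\phi_{\sigma_0,m+1}A_+^L(R_0)$. For $u\in R_0$ define $t_\pm^j$ by $A_\pm^j(t_\pm^j)=A_+^L(u)$. Then $t_+^L=u$, and
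$$t_-^L=(\alpha_+^Lu-V^L)/\alpha_-^L=-e^{2i\psi_L}(3.8-u)+o(1)$$
is within $0.09$ of $3.8-u$. Moreover
$$\xi(t_\pm^{L-1})=\sigma_\pm^L+it_\pm^L/2+o(1).$$

If $u\in\partial R_0$ then $u$ is within $1.9$ of a corner, so one of the two points $\xi(t_\pm^{L-1})$ is within $0.996$ of an integer. By Lemma~\ref{lem:scallop}(1) the corresponding $t_\pm^{L-1}$ is in $K_m$. Hence $\partial R\subset K_m$. The same argument applies to the same $R$ at all parameters close enough to $z$, since the maps involved vary continuously.

Now let $u=1.9+i$. Both points $\xi(t_\pm^{L-1})$ are within $0.05$ of $\Z+0.5+0.95i$, which has distance greater than $0.07$ from $\CC$. So $t_\pm^{L-1}\notin K_m$. For $1\le j<L$ we have $t_\pm^j=2e^{\pm i(\psi_{j+1}-\psi_j)}+o(1)$. So the first case of Example~\ref{ex:hide} lets us climb back up each tower, and gives $t_\pm^0\notin K_{m\pm1}$. Finally $t_\pm^0=2e^{i\theta_*}+o(1)$ and $|\theta_*|<\pi/6$. By the second case of Example~\ref{ex:hide}, the center of $R$ is not in $K_m$. Since $K_m$ is compact and varies continuously, a small disk $D_*$ about the center misses $K_m$ at all nearby parameters.
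\end{proof}

\section{Finding a window}\label{sec:window}

We now regard $\W$ and $\RR$ as subsets of the $\omega$ plane. Let $\omega_0$ run through a sequence of frontier points as above, with $\tau_1\ne0$. The integer $m$ and the ranges of $\sigma$ and $n$ are those of $\omega_0$, while $K_n$ and $\phi_{\sigma,n}$ vary with $\omega$. Near $\omega_0$ the set $\RR$ is a union of many slightly distorted tiles, and a hole in one might be covered by another. Our aim is to find a place where only one is present.

\subsection{Cells}

Let $U_0$ be the disk $|\omega-\omega_0|<\epsilon$. Only finitely many of the conditions of Lemma~\ref{lem:contacts} hold anywhere in $U_0$, and each is closed. For each one that holds at $\omega_0$, put $\beta:=\pm G^{-m}B$, with the sign chosen so that $\beta=-iB+o(1)$. By Lemma~\ref{lem:contacts} and \eqref{eq:tau}, $|B|=2+o(1)$ and $\im B\ge\sqrt3-o(1)$. So at $\omega_0$,
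\begin{equation}\label{eq:arc}
\beta=2e^{i\theta}+o(1)\quad\text{for some }|\theta|\le\pi/6.
\end{equation}
Since $dG^j/d\omega=j\eta G^j/\omega$, we have $|\beta'|=1+o(1)$ on $|\omega-\omega_0|<1$, so \eqref{eq:arc} holds throughout $U_0$. By Lemma~\ref{lem:agree}, on $U_0$ the condition takes the form $\beta\in K_n$ with $n=m$ or $m+1$.

We call these pairs $(\beta,n)$ the {\em cells} of level $0$. The {\em children} of a cell $(\beta,n)$ are the cells $(\phi_{\sigma,n'}^{-1}\circ\beta,n')$ of the next level, one for each child of $K_n$. Cells with different ancestry are counted as different. For a cell $Q=(\beta,n)$ we call $\beta$ its {\em chart}, and write
$$|Q|:=\{\omega\in U_0:\beta(\omega)\in K_n(\omega)\},\qquad\xi_Q:=\xi\circ\beta.$$
We say that $Q$ contains the points of $|Q|$. This set is closed in $U_0$, lies in $\RR$, and includes the sets of the children of $Q$. Let $U$ be any open neighborhood of $\omega_0$, of diameter less than $\epsilon/2$, so small that the cells of level $0$ cover $\RR\cap U$.

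\begin{lemma}\label{lem:cells}
Let $Q=(\beta,n)$ be a cell of level $k$.
\begin{enumerate}
\item If $k\ge5$, the set where $|\beta|\le10$ has diameter $O((2\epsilon)^k)$. On this set $\beta'$ is constant up to a factor $1+O(\epsilon^3)$. Where the chart of a child has modulus at most $10$, its derivative is $(1+O(\epsilon^3))\beta'/(\lambda e_\sigma)$.
\item If $Q$ contains a frontier point $\omega_1\in U$, then \eqref{eq:arc} holds at $\omega_1$ and $\xi_Q(\omega_1)$ is within $o(1)$ of $\partial\CC$. Near $\omega_1$, the set $|Q|$ is covered by the children of $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\beta_0$ be the chart of the ancestor of level $0$. Then $\beta=H/\Lambda$, where
$$H=\beta_0-\phi_{\sigma_1,n_1}\cdots\phi_{\sigma_k,n_k}(0),\qquad\Lambda=\lambda^ke_{\sigma_1}\cdots e_{\sigma_k}.$$
On $|\omega-\omega_0|<1$ the function $H-\beta_0$ is constant up to $O(\epsilon)$. So on $U_0$ we have $|H'|=1+o(1)$ and $H''=O(1)$. Also $|\Lambda|\le(2\epsilon)^k$ and $\Lambda'/\Lambda=O(k\epsilon)$. The claims follow from $\beta'=(H'-H\Lambda'/\Lambda)/\Lambda$.

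(2) Suppose inductively that \eqref{eq:arc} holds for $Q$ at $\omega_1$. As $\omega_1$ is not interior to $|Q|$, Lemma~\ref{lem:scallop} gives the other two claims. The chart of a child containing $\omega_1$ has modulus $2+o(1)$ there, by Lemma~\ref{lem:disk}. By \eqref{eq:u} its real part is at least $\sqrt3-o(1)$. So it satisfies \eqref{eq:arc} too.
\end{proof}

A {\em line} through a point is an infinite chain of cells containing it, starting at level $0$, each a child of the one before. Every cell containing a frontier point $\omega_1\in U$ belongs to a line through $\omega_1$. For each $k$, the cells of level $k$ containing $\omega_1$ cover $\RR$ near $\omega_1$.

From now on we only consider cells of level at least $5$. Their charts are affine up to negligible errors. The {\em size} of $Q$ is $s(Q):=1/|\beta'|$, and its {\em normal} at a point is the unit vector in the direction of $\beta/\beta'$. Passing to a child with chart $\beta_c$ multiplies the size by $(1+o(1))\epsilon$, and rotates the normal through $\arg\beta_c+o(1)$.

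\subsection{Blunt points}

Fix a constant $\kappa>0$, small in terms of $|\tau_1|$. The constants in expressions $O(\kappa^j)$ are absolute.

\begin{definition}
A frontier point is {\em blunt below $\rho$} if for every $s\le\rho$ there is an open disk of radius $s$ in $\W$ whose center is within $(1+\kappa^4)s$ of the point. It is {\em accessible} if it lies on the boundary of an open disk in $\W$.
\end{definition}

An accessible point is blunt below the radius of its disk. The {\em principal} child in a bead is the one with $p=0$ if the bead is even, and with $p=-\tau_1/|\tau_1|$ if it is odd.

\begin{lemma}[Unique Descent]\label{lem:descent}
Let $\omega_1\in U$ be blunt below $\rho$, and let $Q$ be a cell of size at most $\rho$ containing it. Then $|\xi_Q(\omega_1)-\sigma-i|\le3\kappa$ for some integer $\sigma$. The principal child in the bead $\sigma$ is the only child of $Q$ containing $\omega_1$.
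\end{lemma}
\begin{proof}
Let $Q'$ be any cell of size at most $\rho$ whose chart satisfies \eqref{eq:arc} at $\omega_1$; it need not contain $\omega_1$. At the scale $\epsilon s(Q')$ near $\omega_1$, the map $\xi_{Q'}$ is a similarity up to $o(1)$. So in this coordinate, up to $o(1)$, there is a disk in $\W$ of radius $\kappa^{-2}$ whose center is within $\kappa^{-2}+\kappa^2$ of $\xi_{Q'}(\omega_1)$. By Lemma~\ref{lem:scallop}(1), the center has height at least $\sqrt{(\kappa^{-2}+1)^2-1/4}-o(1)$. Therefore
\begin{equation}\label{eq:top}
\im\xi_{Q'}(\omega_1)\ge1-2\kappa^2.
\end{equation}

Take a child of $Q$ containing $\omega_1$, with indices $(\sigma,m+p')$. Then $|\xi_Q(\omega_1)-\sigma|\le1+o(1)$. With \eqref{eq:top} for $Q$ this gives $|\xi_Q(\omega_1)-\sigma-i|\le3\kappa$, which determines $\sigma$. In this bead $u_0=2e^{i\theta}+o(1)$ with $|\theta|\le4\kappa$.

Let $p$ be the principal index. If $p'\ne p$ then $\im(\Delta_{p'}-\Delta_p)\ge|\tau_1|/2$ by \eqref{eq:ImDelta}. So $\im\xi(u_{p'})\ge\im\xi(u_p)+|\tau_1|/2-o(1)$, whether or not $p'$ is bounded. But $\im\xi(u_{p'})\le1+o(1)$, while $\im\xi(u_p)\ge1-2\kappa^2$ by \eqref{eq:top}. This is a contradiction.
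\end{proof}

Starting from a cell $Q$, choose beads $\sigma_1,\sigma_2,\dots$ with $|\sigma_j-m|\le\kappa^6/\epsilon$, and pass each time to the principal child. By Rouch\'e's theorem there is a unique solution of
\begin{equation}\label{eq:crest}
\beta(\omega)=\lim_{k\to\infty}\phi_{\sigma_1,n_1}\cdots\phi_{\sigma_k,n_k}(0),
\end{equation}
and it lies in all the chosen cells. The set of points obtained in this way is the {\em crest} of $Q$. At such a point $\beta=2+O(\kappa^6)$ and $\xi_Q=\sigma_1+i+O(\kappa^6)$.

There are accessible points in $U$: take a point of $\RR$ nearest to a point of $\W$ close to $\omega_0$. By Lemma~\ref{lem:descent}, each has finitely many lines through it. {\em Choose an accessible point $\omega_1\in U$ with the least number $\nu$ of lines.} Let its disk have radius $3\rho$ and center $\omega_1+3\rho\nn$.

Choose a level $k_0\ge6$ at which all sizes are at most $\epsilon^2\rho$. Exactly $\nu$ cells $Q^1,\dots,Q^\nu$ of this level contain $\omega_1$. By Lemma~\ref{lem:disk}, each cell of level at least $k_0-1$ containing $\omega_1$ is nearly a round disk, and it is disjoint from our much larger disk in $\W$. So its normal at $\omega_1$ is $\nn+o(1)$. Hence the charts of all cells of level at least $k_0$ containing $\omega_1$ take the value $2+o(1)$ there, and $\omega_1$ is in the crest of each of these cells.

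Let $U_1\subset U$ be a neighborhood of $\omega_1$ meeting no other cell of level $k_0$. Lemma~\ref{lem:descent} and the minimality of $\nu$ give:
\begin{equation}\label{eq:minimal}
\begin{gathered}
\text{every accessible point of $U_1$ which is blunt below $\rho$}\\
\text{lies in all of $Q^1,\dots,Q^\nu$.}
\end{gathered}
\end{equation}

\begin{lemma}[Crests Are Visible]\label{lem:crest}
Let $\omega_2$ be in the crest of one of $Q^1,\dots,Q^\nu$, and sufficiently close to $\omega_1$. Then $\omega_2$ is a frontier point, is blunt below $\rho$, and lies in all of $Q^1,\dots,Q^\nu$.
\end{lemma}
\begin{proof}
We slide a shrinking disk towards $\omega_2$. Let $Q_0,Q_1,\dots$ be the cells defining $\omega_2$, starting at level $k_0$. Let $s_j$ be their sizes and $\nn_j$ their normals at $\omega_2$. Consecutive normals differ by $O(\kappa^6)$. Choose $h$, independent of $\omega_2$, so large that the disk of radius $3s_h$ about $\omega_1$ is in $U_1$. If $\omega_2$ is close to $\omega_1$, then $Q_0,\dots,Q_h$ contain $\omega_1$ and $\nn_0,\dots,\nn_h=\nn+o(1)$.

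Define unit vectors $\nn(s)$ by $\nn(s)=\nn$ for $s\ge s_h$ and $\nn(s_j)=\nn_j$ for $j>h$, interpolating the argument linearly in $\log s$. The path $\zeta(s):=\omega_2+s\nn(s)$ has speed $1+o(1)$. We claim that
\begin{equation}\label{eq:funnel}
\dist(\zeta(s),\RR)>(1-\kappa^5)s\qquad\text{for }0<s\le2\rho.
\end{equation}
This holds for $s\ge s_h$, provided $|\omega_2-\omega_1|<\kappa^5s_h$.

Suppose that $s\le s_h$ and that the weak form of \eqref{eq:funnel} holds on $[s,2\rho]$. Let $\omega_3$ be a point of $\RR$ nearest to $\zeta(s)$. It is accessible, it is within $s$ of $\zeta(s)$, and it lies in $U_1$. For $s'\ge s$ we have $|\zeta(s')-\omega_3|\le(1+o(1))s'$, so $\omega_3$ is blunt below $\rho$. By \eqref{eq:minimal} it lies in all of $Q^1,\dots,Q^\nu$, and in particular in $Q_0$.

Suppose that equality holds in \eqref{eq:funnel} at $s$. Then $\kappa^5s\le|\omega_3-\omega_2|\le2s$. Let $Q_j$ be the last of our cells containing $\omega_3$, and let $\beta$ be its chart. By Lemma~\ref{lem:descent}, $\omega_2$ and $\omega_3$ lie in different beads of $Q_j$. So $\Delta:=\xi_{Q_j}(\omega_3)-\xi_{Q_j}(\omega_2)$ satisfies $|\Delta|\ge1/2$ and $\im\Delta\le O(\kappa^6)$. It follows that $s_{j+2}<s<s_j/\sqrt\epsilon$, whence $\nn(s)=\nn_j+O(\kappa^6)$. It also follows that
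$$|b^\Delta|\le1+O(\kappa^6)\epsilon|\Delta|,\qquad|b^\Delta-1|\asymp\epsilon|\Delta|.$$
Now $\omega_3-\omega_2=(1+o(1))(b^\Delta-1)\beta(\omega_2)/\beta'$. So its component in the direction $\nn(s)$ is at most $O(\kappa^6)s$. Hence $|\zeta(s)-\omega_3|\ge(1-O(\kappa^6))s>(1-\kappa^5)s$, a contradiction.

By continuity, \eqref{eq:funnel} holds for all $s$. So $\omega_2$ is a frontier point and is blunt below $\rho$. It is the limit of the points $\omega_3$ as $s\to0$, so it lies in all of $Q^1,\dots,Q^\nu$.
\end{proof}

We record a consequence. Let $Q$ and $\tilde Q$ be sufficiently deep cells containing $\omega_1$, with $s(Q)\le s(\tilde Q)$. The crest of $Q$ is within $O(\kappa^6)s(Q)$ of $\omega_1$. So for each proper ancestor $A$ of $\tilde Q$ of level at least $k_0$, the function $\xi_A$ varies by $O(\kappa^6)$ on this crest. By Lemmas~\ref{lem:descent} and~\ref{lem:crest},
\begin{equation}\label{eq:inside}
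\text{the crest of $Q$ lies in $|\tilde Q|$.}
\end{equation}

\subsection{Rigidity}

\begin{lemma}[Lines Merge]\label{lem:merge}
Any two lines through $\omega_1$ give the same sequence of pairs $(\beta,n)$, after an initial segment of each is deleted.
\end{lemma}
\begin{proof}
Choose very deep cells $Q,\tilde Q$, one on each line, with
$$\epsilon^{0.6}\le\varrho_0:=s(Q)/s(\tilde Q)\le1.$$
Write $\beta,\tilde\beta$ for their charts, $\xi,\tilde\xi$ for $\xi_Q,\xi_{\tilde Q}$, and $\varrho:=\tilde\xi'/\xi'$. We use the same notation for pairs of descendants. Note that $\xi'=-(1+o(1))\beta'/(\eta\beta)$. By \eqref{eq:inside} and Lemma~\ref{lem:descent}, at each point of the crest of $Q$ we have
\begin{equation}\label{eq:both}
\xi=\sigma+i+O(\kappa^6),\qquad|\tilde\xi-\tilde\sigma-i|\le3\kappa
\end{equation}
for some integers $\sigma,\tilde\sigma$. Call a pair {\em matched} if the crest of $Q$ lies in $|\tilde Q|$ and $|\varrho-1|\le1/10$ on this crest.

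\medskip\noindent
{\em The first pair is matched.} The normals at $\omega_1$ agree up to $o(1)$, so $\varrho=\varrho_0(1+O(\kappa^6))$ on the convex hull of the crest. Choose a crest point in each of the $\asymp\kappa^6/\epsilon$ available beads. From one to the next, $\tilde\xi$ changes by $\varrho_0(1+O(\kappa^6))$. The total change tends to infinity, so $\tilde\sigma$ jumps at some step. That step has length at least $1-6\kappa$. Hence $\varrho_0=1+O(\kappa)$.

\medskip\noindent
{\em Matched pairs are nearly equal.} For a matched pair, \eqref{eq:both} shows that consecutive beads correspond to consecutive beads. So $\tilde\sigma=\sigma+q$ on the whole crest, for an integer $q$ which we call the {\em shift}. Over $\epsilon^{-1/2}$ consecutive beads $\varrho$ varies by $o(1)$, and $\tilde\xi-\xi$ varies by $O(1)$. Hence $\varrho=1+o(1)$ on the crest.

For a principal child, \eqref{eq:u} and Lemma~\ref{lem:cells} give
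$$\xi_c'=-(1+o(1))\frac{\xi'}{\eta(\xi-\sigma)}.$$
So for the principal children in the beads $\sigma$ and $\sigma+q$, the new ratio is $(1+o(1))(\xi-\sigma)/(\tilde\xi-\tilde\sigma)=1+O(\kappa)$. These children are therefore matched, and so this ratio is actually $1+o(1)$. We conclude that $\tilde\xi=\xi+q+o(1)$, that is,
\begin{equation}\label{eq:close}
\tilde\beta=b^q\beta+o(\epsilon)\quad\text{on the crest.}
\end{equation}
The charts are affine up to $O(\epsilon^3)$, and $\beta$ varies by a definite amount on the crest. So $\tilde\beta'=b^q\beta'(1+o(\epsilon))$. For the children, Lemma~\ref{lem:cells} now gives $\tilde\beta_c'=\beta_c'(1+o(\epsilon))$. Their shift $q_c$ thus satisfies $b^{q_c}=1+o(\epsilon)$, and since $|q_c|<|\omega|$ it is zero.

\medskip\noindent
{\em Nearly equal pairs are equal.} Replace $Q,\tilde Q$ by their children containing $\omega_1$. Then $q=0$ for this pair and for all its matched descendants. Let $n',\tilde n'$ be the indices of the principal children in the bead $\sigma$. By \eqref{eq:close} for these children, at a crest point in this bead we have
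$$\tilde\beta-\beta=e_\sigma(r_{\tilde n'}-r_{n'})+o(\epsilon^2).$$
Suppose that the indices of $Q$ and $\tilde Q$ have different parity. Then $n',\tilde n'$ are $m$ and $m\pm1$, and they are exchanged when $\sigma$ increases by $1$. By \eqref{eq:siblings} the right side then changes by an amount $\asymp\epsilon^2$. But the left side changes by only $o(\epsilon^2)$, since $\tilde\beta'=\beta'(1+o(\epsilon))$.

So the parities agree, and each crest point has the same sequence $(\sigma_j,n_j)$ in both cells. By \eqref{eq:crest}, $\beta=\tilde\beta$ on the crest. This is an infinite compact set, so $\beta=\tilde\beta$ identically, and the two lines agree from the next level on.
\end{proof}

Fix a disk $D$ about $2$ inside the neighborhood $\mathcal N$ from the first case of Example~\ref{ex:hide}. A {\em window} is a cell $Q=(\beta,m)$ so that $\beta$ maps $\beta^{-1}(D)$ conformally onto $D$, and $\RR$ agrees with $|Q|$ on $\beta^{-1}(D)$.

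\begin{proposition}[Window]\label{prop:window}
There is a window with $\beta^{-1}(D)\subset U$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:merge}, each line through $\omega_1$ contains a copy of one very deep cell $Q$. Descend from $Q$ through even beads with $\sigma=m+O(1)$. This gives cells $Q_j=(\beta_j,m)$ and a crest point $\omega_2$. By \eqref{eq:inside} and Lemma~\ref{lem:descent}, every line through $\omega_2$ contains a copy of $Q$. So $\RR$ agrees with $|Q|$ near $\omega_2$. The sets $\beta_j^{-1}(D)$ are nested and shrink to $\omega_2$. By Example~\ref{ex:hide} and induction, $|Q|$ agrees with $|Q_j|$ on $\beta_j^{-1}(D)$. So $Q_j$ is a window for large $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coast}}

Suppose the theorem fails for some $\delta$. Then there is a sequence of counterexamples tending to $0$, which we may take in the upper half plane. Pass to a subsequence with a limit $\tau$. Since $\dist(\tau_1,\frac12\Z)\ge\delta$, both Proposition~\ref{prop:hole} and Proposition~\ref{prop:window} apply to a late term $\omega_0$.

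Let $U$ be an arbitrarily small disk about $\omega_0$, on which the conclusion of Proposition~\ref{prop:hole} holds. Let $(\beta,m)$ be a window in $U$. Since $R\subset D$, the Jordan curve $\beta^{-1}(\partial R)$ lies in $\RR$, and it encloses the subset $\beta^{-1}(D_*)$ of $\W$. So $U$ contains an island. Thus $\omega_0$ is not a counterexample. \qed

\subsection{Proof of Theorem~\ref{thm:count}}

The exponent exceeds $1$ because each period of $\partial\CC$ has length $\pi/3>1$. To exploit this we choose $\tau$ so that almost all of every bead is occupied by a single child. Put
$$I_0:=[-0.52,0.52],\qquad I_{-1}:=[-0.52,0.25],\qquad I_1:=[0.26,0.52].$$

First let $\tau_1=1/2$, so that $|\tau|=2$ and $\theta_*=\arcsin(1/4)\in(0.25,0.26)$. On $I_0$ we have $|\chi|<1.62$, so $0$ hides every other even integer. Also $\Delta_1-\Delta_{-1}=2e^{i(\theta_*-\theta)}$. By \eqref{eq:hide}, $-1$ hides $1$ on $I_{-1}$, and $1$ hides $-1$ on $I_1$. These are strict inequalities on compact intervals, so they persist for some $\tau_1\ne1/2$ close to $1/2$, which we now fix.

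Hiding is transitive, so by Example~\ref{ex:hide}, Lemma~\ref{lem:hide} applies with $\Pi=\{p\}$ and $I=I_p$ for $p=0,\pm1$. Take the resulting neighborhoods $\mathcal N_p$ to be thin, and shrink $D$ so that $D\subset\mathcal N_0$. By Proposition~\ref{prop:coast} there are frontier points with $\re\omega=2m-\tau_1$ for all large $m$. Fix one with $m$ large, and take $U$ and a window in $U$ as in the previous proof.

Call a descendant $Q=(\beta,m+p)$ of this window {\em clean} if $p\in\{0,\pm1\}$ and $\RR$ agrees with $|Q|$ on $\beta^{-1}(\mathcal N_p)$. Give it weight $|I_p|$. By Lemma~\ref{lem:hide} the window has a clean child, in an even bead with $e_\sigma=1+O(\epsilon)$.

A clean cell has $(1+o(1))|I_p|/\epsilon$ beads with $\arg e_\sigma\in I_p$. By Lemma~\ref{lem:hide}, each of these beads contains one or two clean children, of total weight at least $1.03$. The regions $\beta^{-1}(\mathcal N_p)$ of these children lie in that of their parent. They are disjoint, since in the $\xi$ coordinate of the parent they are thin neighborhoods of disjoint arcs of $\partial\CC$.

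So in each generation the total weight is multiplied by at least $1.02/\epsilon$, and sizes are multiplied by at least $0.99\epsilon$. Each clean cell has a clean child with $p=0$, which is a window. Its region therefore contains an island, and this island contains a disk of radius comparable to the size of the cell. Hence there is $c>0$ so that, for every $k$, at least $c(1.02/\epsilon)^k$ islands contain a disk of radius $c(0.99\epsilon)^k$. The change from $\omega$ to $z$ is bilipschitz on $U$. Since $1.02\times0.99>1$, we may choose
$$1<d<\frac{\log(1.02/\epsilon)}{\log(1/(0.99\epsilon))},$$
and this proves the theorem. \qed

\medskip

Comparing areas shows that at most $O(r^{-2})$ islands contain a disk of radius $r$, whereas our $d$ is barely greater than $1$.

\begin{question}
What is the supremum of the exponents $d$ for which Theorem~\ref{thm:count} holds? Is it the Hausdorff dimension of the frontier?
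\end{question}

\end{document}
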